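\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[Complete Conformal Metrics in $k$-Convex Domains]
{Negativity of Curvatures of Complete Conformal\\ Metrics in $k$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Shen proved that the complete conformal metric of scalar curvature $-n(n-1)$
in a bounded convex domain in $\mathbb R^n$ has negative sectional curvatures and has
Ricci curvatures less than $-n/2$. We determine how far convexity can be relaxed.
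The sectional curvatures are negative in all $2$-convex domains, and no weaker lower bound on
the principal curvatures suffices. In $k$-convex domains with $n\ge5$, the Ricci curvatures are less than
$\frac n2\cdot\frac{\sqrt k-3}{\sqrt k+1}$, and this is asymptotically optimal as $n\to\infty$ for every $k$.
In particular, $k$-convexity implies negative Ricci curvatures in all dimensions if and only if $k\le 9$.
Mean convexity does so for $n\le 10$, but not for large $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, with $n\ge3$. By a theorem of
Loewner and Nirenberg \cite{LN}, $\Omega$ carries a unique complete conformal metric $g_\Omega$
of scalar curvature $-n(n-1)$. Aviles and McOwen \cite{AM} extended this to compact manifolds with boundary.
The sectional curvatures of $g_\Omega$ tend to $-1$ at the boundary, and one would like to know
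for which domains they, or at least the Ricci curvatures, are negative everywhere.

Han and Shen \cite[Theorem 1.1]{HS} proved that, if $\Omega$ is convex, then $g_\Omega$ has
negative sectional curvatures and its Ricci curvatures are less than $-n/2$. They also found some nonconvex
examples with negative curvatures, such as very thin solid tori, and showed that the Ricci
curvatures can be large and positive when $\partial\Omega$ is near a set of low dimension.
The latter phenomenon was analyzed further by Han, Shen and Wang \cite{HSW}.
For the fully nonlinear $\sigma_k$-version of the problem, Wu and Zhou \cite{WZ} recently proved
concavity and smoothness in convex domains, and Fang and Gursky \cite{FG} found topological
obstructions to negativity conditions on the Schouten tensor. To our knowledge, convexity has
remained the only general condition on $\partial\Omega$ known to give negative curvatures.

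Let $\kappa_1\le\cdots\le\kappa_{n-1}$ be the principal curvatures of $\partial\Omega$, with the sign
that makes them positive for balls. For $1\le k\le n-1$, a smooth bounded domain is {\it $k$-convex} if
$$\kappa_1+\cdots+\kappa_k\ge0\quad\text{on }\partial\Omega.$$
See \cite{HL} for background. The condition weakens as $k$ grows, from convexity for $k=1$ to mean convexity for $k=n-1$.
We also call a bounded domain $k$-convex if it is an increasing union of smooth $k$-convex domains.
Then $g_\Omega$ is the limit of the corresponding metrics, and it is complete; see Section \ref{sec-Prelim}.
All bounded convex domains are included in this way.

Denote by $\lambda_1\ge\cdots\ge\lambda_n$ the eigenvalues of the Schouten tensor of $g_\Omega$.
The largest sectional curvature at a point is $\lambda_1+\lambda_2$, and the largest Ricci curvature is $(n-2)\lambda_1-n/2$.

\begin{theorem}\label{thm-sec}
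Let $\Omega\subset\mathbb R^n$ be a bounded $k$-convex domain, with $n\ge3$ and $1\le k\le n-1$. Then,
$$\lambda_1+\cdots+\lambda_k<0\quad\text{in }\Omega.$$
In particular, $g_\Omega$ has negative sectional curvatures if $\Omega$ is $2$-convex.
\end{theorem}

The case $k=1$ is the theorem of Han and Shen. The case $k=2$ covers all mean convex domains in $\mathbb R^3$.
It also covers, in every dimension, the tube of any radius $r\le1/2$ around a unit circle.

Ricci curvatures stay negative well beyond $2$-convexity.

\begin{theorem}\label{thm-Ric}
Let $\Omega\subset\mathbb R^n$ be a bounded $k$-convex domain, with $n\ge 3$ and $1\le k\le n-1$.
Then, the Ricci curvatures of $g_\Omega$ are less than $(n-4)/2$. If $n\ge5$, they are less than
\begin{equation}\label{eq-bound}
\frac n2\cdot\frac{\sqrt k-3}{\sqrt k+1}.
\end{equation}
\end{theorem}

The value of \eqref{eq-bound} is $-n/2$ for $k=1$ and $0$ for $k=9$.

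\begin{corollary}\label{cor-Ric}
The metric $g_\Omega$ has negative Ricci curvatures if $\Omega$ is a bounded $9$-convex domain,
or if $\Omega$ is a bounded mean convex domain and $3\le n\le10$.
\end{corollary}

The next two results show that the hypothesis of Theorem \ref{thm-sec} and the constant in
Theorem \ref{thm-Ric} are the right ones.

\begin{theorem}\label{thm-opt-sec}
Let $n\ge 3$, $1\le k\le n-1$, and let $\tau_1\le\cdots\le\tau_{n-1}$ be constants with $\tau_1+\cdots+\tau_k<0$.
Then, there is a smooth bounded domain $\Omega\subset\mathbb R^n$, diffeomorphic to a ball, such that
$\kappa_i\ge\tau_i$ on $\partial\Omega$ for all $i$, and $\lambda_1+\cdots+\lambda_k>0$ somewhere in $\Omega$.
\end{theorem}

Hence, lower bounds $\kappa_i\ge\tau_i$ force negative sectional curvatures if and only if $\tau_1+\tau_2\ge0$.

\begin{theorem}\label{thm-opt-Ric}
For each $k\ge2$, there are smooth bounded star-shaped $k$-convex domains $\Omega_n\subset\mathbb R^n$, $n>k$, such that
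$$\lim_{n\to\infty}\frac1n\sup\Ric(g_{\Omega_n})=\frac12\cdot\frac{\sqrt k-3}{\sqrt k+1},$$
where the supremum is over all unit tangent vectors. In particular, for all large $n$ there is a $10$-convex,
and hence mean convex, domain in $\mathbb R^n$ whose metric has a positive Ricci curvature somewhere.
\end{theorem}

We do not determine the best bound for a fixed pair $(n,k)$ with $k\ge2$, nor the first dimension in which
mean convexity fails to give negative Ricci curvatures. By Corollary \ref{cor-Ric}, that dimension is at least $11$.

The proof in \cite{HS} writes $g_\Omega=v^{-2}g_E$ and derives the concavity of $v$ from a theorem of
Kennington \cite{Kennington}. This is not possible in a nonconvex domain. We consider instead the scalar curvature of the
restriction of $g_\Omega$ to affine $k$-planes. It satisfies an elliptic inequality if the planes are
rotated suitably from point to point, and this yields Theorem \ref{thm-sec}.
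For Theorem \ref{thm-Ric}, we couple the quantity attached to a $k$-plane with that attached to a line inside it,
and show that the pair stays in a convex region bounded by an arc of a hyperbola.
The method follows Hamilton's maximum principle for tensors \cite{Hamilton}, together with the idea,
due to Andrews \cite{Andrews}, of gaining favorable terms by varying the frame.
The gradient estimate in Lemma \ref{lem-grad} is taken from \cite{HS}.

The paper is organized as follows. Section \ref{sec-Prelim} contains the basic identities.
We prove Theorem \ref{thm-sec} in Section \ref{sec-Sec} and Theorem \ref{thm-Ric} in Section \ref{sec-Ric}.
In Section \ref{sec-Examples}, we construct the domains in Theorems \ref{thm-opt-sec} and \ref{thm-opt-Ric}.

\section{Preliminaries}\label{sec-Prelim}

We write $D$ and $\Delta_E$ for the Euclidean derivative and Laplacian. For a smooth bounded domain $\Omega$,
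we have $g_\Omega=u^{\frac4{n-2}}g_E=v^{-2}g_E$, where
\begin{equation}\label{eq-u}
\Delta_Eu=\tfrac14n(n-2)u^{\frac{n+2}{n-2}}\ \text{ in }\Omega,\qquad u=\infty\ \text{ on }\partial\Omega,
\end{equation}
or equivalently
\begin{equation}\label{eq-v}
v\Delta_Ev=\tfrac n2(|Dv|^2-1)\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.
\end{equation}
The function $u$ is the largest positive solution of the equation in $\Omega$; see \cite{LN}.
In any bounded open set, a bounded solution lies below every positive supersolution which tends to
$\infty$ at the boundary. The sum of two positive solutions is a supersolution.

By \cite{Kichenassamy} (see also \cite{ACF,Mazzeo}), $v\in C^2(\overline\Omega)$. On $\partial\Omega$, the vector $Dv$ is the inner unit normal, and
$D^2v$ has the eigenvalues $-\kappa_i$ in the principal directions and $-\frac1{n-1}\sum\kappa_i$ in the normal direction.

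\begin{lemma}[\cite{HS}]\label{lem-grad}
If $\Omega$ is smooth, bounded and mean convex, then $|Dv|\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq-v}, $f=\Delta_Ev$ satisfies $v\Delta_Ef-(n-2)Dv\cdot Df=n|D^2v|^2-f^2\ge0$.
Since $f\le0$ on $\partial\Omega$, we get $f\le0$ in $\Omega$. Now use \eqref{eq-v} again.
\end{proof}

Suppose a bounded domain $\Omega$ is an increasing union of smooth $k$-convex domains $\Omega_i$.
The corresponding $v_i$ increase and converge in $C^\infty_{\rm loc}(\Omega)$ to a function $v$, which
corresponds to the largest solution $u$ in $\Omega$. Lemma \ref{lem-grad} gives $|Dv|\le1$ and $v\le\dist(\cdot,\partial\Omega)$.
Hence, \eqref{eq-v} holds and $g_\Omega=v^{-2}g_E$ is complete.

In the rest of this section and in the next two, $\nabla$, $\Delta$, norms and traces refer to $g_\Omega$. Tensors are written in
$g_\Omega$-orthonormal frames, which we identify with Euclidean orthonormal frames by scaling. Set $p=\nabla\log v$;
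its components are those of $Dv$. The Schouten tensor is
$$A=vD^2v-\tfrac12|p|^2I,\qquad \tr A=-\tfrac n2.$$
The sectional curvature of the plane spanned by $e_1,e_2$ is $A_{11}+A_{22}$, and $\Ric=(n-2)A-\frac n2I$.
The conformal change of the Hessian gives
\begin{equation}\label{eq-H}
H:=\nabla p=A+p\otimes p-\tfrac12|p|^2I.
\end{equation}
Since $g_\Omega$ is conformally flat and $\tr A$ is constant, $\nabla A$ is totally symmetric and trace-free.
In an eigenframe of $A$, the Ricci identity shows that $\Delta A$ is diagonal with entries
$\sum_m(\lambda_i+\lambda_m)(\lambda_i-\lambda_m)$. This, and the divergence of \eqref{eq-H}, yield
\begin{equation}\label{eq-Simons}
\Delta A=nA^2-|A|^2I,\qquad \Delta p=-\tfrac12\big(n+(n-2)|p|^2\big)p.
\end{equation}

Let $P$ be a $j$-plane at a point $x$, and let $p=p^\top+h$, with $p^\top\in P$ and $h\perp P$. Define
\begin{equation}\label{eq-Phi}
\Phi_P=\tr_PA+\tfrac j2|h|^2=v\tr_PD^2v-\tfrac j2|p^\top|^2.
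\end{equation}
For $j\ge2$, the restriction of $g_\Omega$ to the affine plane $x+P$ has scalar curvature $2(j-1)\Phi_P$ at $x$.

Near a given point $x_0$, we use normal coordinates $x^m$ associated with an orthonormal basis $\{e_m\}$, and we
identify tangent spaces by parallel transport along the geodesics from $x_0$.

\begin{lemma}\label{lem-parallel}
Extend a $j$-plane $P$ at $x_0$ by parallel transport. Set $y=|h|^2$, $\rho=|p^\top|^2$ and $G=A|_P+\frac y2I$, and let
$A^\times$ be the $P\times P^\perp$ block of $A$. Then, at $x_0$,
\begin{align*}
\Delta\Phi_P={}&(n-j)\big(|G|^2+|A^\times|^2+\tfrac j4\rho^2\big)+\big((2j-n)y+j\rho\big)\Phi_P\\
&+j\big\{\tfrac n2\rho+2A(p,h)-(j-1)y(y+\rho)\big\}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq-H} and \eqref{eq-Simons},
\begin{align*}
\Delta\tr_PA&=n\big(|A|_P|^2+|A^\times|^2\big)-j|A|^2,\\
\tfrac12\Delta y&=|A|_{P^\perp}|^2+|A^\times|^2+2A(p,h)+|p|^2\big(\tfrac n2+\tr_PA\big)+\tfrac{n-j}4|p|^4
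-\tfrac12\big(n+(n-2)|p|^2\big)y.
\end{align*}
Add $j$ times the second line to the first, and substitute $\tr_PA=\Phi_P-\frac j2y$ and
$|A|_P|^2=|G|^2-y\Phi_P+\frac j4y^2$.
\end{proof}

We will also let the planes rotate. Denote by $X\wedge X'$ the map $z\mapsto\langle z,X\rangle X'-\langle z,X'\rangle X$.
Given skew-symmetric maps $\Theta_m$, we extend planes at $x_0$ by applying $\exp(\sum x^m\Theta_m)$.
The functions to be considered have the form
$$F=\langle M,A\rangle+\tfrac12N(p,p)-\gamma,$$
with symmetric tensors $M$, $N$ and a function $\gamma$. Let $M'_m$, $M_m''$, and so on, be derivatives along the $x^m$-axis. At $x_0$,
\begin{equation}\label{eq-split}
\Delta F=\mathrm{I}+\mathrm{II}+\mathrm{III},
\end{equation}
where $\mathrm I$ is the Laplacian computed with $M,N,\gamma$ frozen, and
\begin{align*}
\mathrm{II}&=2\sum_m\big[\langle M'_m,\nabla_mA\rangle+N'_m(p,He_m)\big],\\
\mathrm{III}&=\sum_m\big[\langle M''_m,A\rangle+\tfrac12N''_m(p,p)-\gamma''_m\big].
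\end{align*}
Thus, $\mathrm{III}$ is a sum of second variations with $A$ and $p$ frozen. We write $\Pi_P$ for the orthogonal projection onto $P$.

\section{Sectional Curvatures}\label{sec-Sec}

In this section, we prove the following result. It implies Theorem \ref{thm-sec}, since $\tr_PA\le\Phi_P$.

\begin{prop}\label{prop-plane}
Let $\Omega\subset\mathbb R^n$ be a bounded $k$-convex domain, $1\le k\le n-1$. Then, $\Phi_P<0$ for every $k$-plane $P$
at every point of $\Omega$.
\end{prop}

\begin{proof}
{\it Step 1. An identity.} Fix a $k$-plane $P$ at $x_0$, spanned by $e_1,\dots,e_k$. We use the notation of Lemma \ref{lem-parallel}.
Extend $P$ by taking $\Theta_m=e_m\wedge h$ for $m\le k$ and $\Theta_m=0$ for $m>k$, and write $\Phi$ for the resulting function.
Here, $M=\Pi_P$, $N=k(I-\Pi_P)$, and $M'_m=e_m\otimes h+h\otimes e_m$ for $m\le k$. The symmetry of $\nabla A$ gives
\begin{align*}
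\mathrm{II}&=4\nabla_h\Phi-4kH(h,h)-2kH(p^\top,h)-2ky\tr_PH,\\
\mathrm{III}&=2kA(h,h)-k^2y^2-2y\tr_PA+ky\rho.
\end{align*}
By \eqref{eq-H},
$$\mathrm{II}+\mathrm{III}=4\nabla_h\Phi-2(k+1)y\Phi-2kA(p,h)+k(k-1)y(y+\rho).$$
Adding the formula in Lemma \ref{lem-parallel}, we obtain, at $x_0$,
\begin{equation}\label{eq-key}
\Delta\Phi-4\nabla_h\Phi+\big((n+2)y-k\rho\big)\Phi
=(n-k)\big(|G|^2+|A^\times|^2+\tfrac k4\rho^2\big)+\tfrac{kn}2\rho.
\end{equation}

{\it Step 2. The weak inequality.} Set $\Lambda=\max_P\Phi_P$. We claim $\Lambda\le0$. By approximation, we may assume that $\Omega$ is smooth.
Let $x_i\to\bar x\in\partial\Omega$ and $P_i\to P$. If $P$ is not tangent to $\partial\Omega$, then $\Phi_{P_i}/v\to-\infty$ by \eqref{eq-Phi}.
If $P$ is tangent, then
$$\limsup\Phi_{P_i}/v\le\tr_PD^2v(\bar x)\le-(\kappa_1+\cdots+\kappa_k)\le0.$$
Hence, if the claim fails, $\Phi_P/v$ has a positive maximum at some $(x_0,P)$ with $x_0\in\Omega$. For the function $\Phi$ of Step 1, we then have, at $x_0$,
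$$\nabla\Phi=\Phi p,\qquad\Delta\Phi\le\Phi\,\frac{\Delta v}v=-\tfrac12\big(n+(n-4)|p|^2\big)\Phi.$$
The left-hand side of \eqref{eq-key} is therefore at most
$$-\Big[\frac n2(1-y)+\Big(k+\frac{n-4}2\Big)\rho\Big]\Phi,$$
which is nonpositive by Lemma \ref{lem-grad}. The right-hand side is positive, since $\tr G=\Phi>0$. This is a contradiction.

{\it Step 3. The strict inequality.} By \eqref{eq-key}, $|p|\le1$ and $\Lambda\le0$, the continuous function $\Lambda$ is touched from below
at each point by a smooth function $\Phi$ satisfying $\Delta\Phi+4|\nabla\Phi|-k\Phi\ge0$ at that point.
The strong maximum principle for such supporting functions (Hopf's argument, as in \cite{Calabi}) shows that $\Lambda<0$ or $\Lambda\equiv0$.
For small $\epsilon>0$, the function $v+\epsilon|x|^2$ has an interior maximum. There, $D^2v<0$ and hence $\Lambda<0$.
\end{proof}

\section{Ricci Curvatures}\label{sec-Ric}

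In this section, $L$ denotes a line spanned by a unit vector $e_1$. We write
$$p=p_1e_1+w,\qquad w\perp L,\qquad Y=|w|^2.$$
Then,
\begin{equation}\label{eq-RicPhi}
\Ric(e_1,e_1)=(n-2)\big(\Phi_L-\tfrac12Y\big)-\tfrac n2.
\end{equation}
If $\Omega$ is smooth, \eqref{eq-Phi} shows that $\limsup\Phi_L\le0$ at $\partial\Omega$, uniformly in $L$.

\begin{lemma}\label{lem-line}
Suppose the maximum of $\Phi_L$ over all points and lines is attained at $(x_0,L)$, with $x_0\in\Omega$, and equals $\psi>0$. Then, $w\ne0$ there.
If, in addition, $2\le k\le n-1$ and $\Phi_P\le\psi-(k-1)b$ for all $k$-planes $P\supset L$ at $x_0$, then
$$\psi+2b\le\frac n{n-2}.$$
\end{lemma}

\begin{proof}
Varying $L$, we find $A(e_1,\cdot)=\frac12p_1w$ on $L^\perp$. Lemma \ref{lem-parallel} with $j=1$ then gives
$$0\ge\Delta\Phi_L\ge(n-1)\psi^2-(n-2)Y\psi+2A(w,w).$$
Hence, $w\neq0$. Let $E$ be the orthogonal complement of $e_1$ and $w$. For each $(k-1)$-plane $P'\subset E$, we have
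$\Phi_{L\oplus P'}=\psi+\tr_{P'}A+\frac{k-1}2Y$. Averaging the hypothesis over $P'$, we get $\tr_EA\le-(n-2)(b+\frac Y2)$.
Since $\tr A=-\frac n2$ and $A_{11}=\psi-\frac Y2$,
$$A(w,w)\ge Y\big[-\tfrac n2-\psi+(n-2)b+\tfrac{n-1}2Y\big].$$
Therefore, $0\ge(n-1)(\psi-Y)^2+Y[(n-2)(\psi+2b)-n]$.
\end{proof}

\begin{lemma}\label{lem-one}
If $\Omega$ is smooth, bounded and mean convex, then $\Phi_L\le1$ for all $L$.
\end{lemma}

\begin{proof}
If $\psi=\sup\Phi_L$ is positive, it is attained in $\Omega$. By Proposition \ref{prop-plane}, Lemma \ref{lem-line} applies with $k=n-1$ and $b=\psi/(n-2)$.
It gives $\psi\le1$.
\end{proof}

The main estimate of the paper is the following.

\begin{prop}\label{prop-main}
Let $n\ge5$, $2\le k\le n-1$, and let $\Omega$ be a smooth bounded $k$-convex domain. Then, for all $L$,
$$\Phi_L\le\frac n{n-2}\cdot\frac{\sqrt k-1}{\sqrt k+1}.$$
\end{prop}

\begin{proof}
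{\it Step 1. The test function.} For $t\in[0,1]$, $\varepsilon>0$ and $\theta>k$, set
$$\alpha=(k-1)t,\quad W=1+\alpha,\quad \ell=\frac{n+2\varepsilon}{n-2},\quad
\gamma(t)=\ell\,\frac{(\sqrt\theta-\sqrt W)^2}{\theta-1}.$$
For a line $L$ contained in a $k$-plane $P$, consider
$$F_\theta=(1-t)\Phi_L+t\Phi_P-\gamma(t).$$
As $\theta\to\infty$, $\gamma$ increases to $\ell>n/(n-2)$, uniformly in $t$. By Proposition \ref{prop-plane} and Lemma \ref{lem-one},
there is $\theta_2>k$, independent of $\varepsilon$, with $F_{\theta_2}\le0$. Fix $\theta_1\in(k,\theta_2)$.
We will prove that $F_{\theta_1}\le0$ for all small $\varepsilon$. The proposition follows by setting $t=0$ and letting $\varepsilon\to0$ and then $\theta_1\to k$.

Suppose otherwise. Then, $\sup F_\theta=0$ for some $\theta\in(\theta_1,\theta_2]$. Since $\min\gamma>0$, the supremum of $F=F_\theta$
is attained at some $(x_0,L,P,t)$ with $x_0\in\Omega$. Since $\Phi_P<0$, we have $t<1$. For this $t$, define
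\begin{gather*}
s=\sqrt{\theta/W}>1,\qquad r=Ws-1,\qquad b=\frac{\ell(s-1)}{\theta-1},\qquad\psi=rb,\qquad\omega=\psi+b,\\
Y_0=\ell-2b,\qquad a=\frac\psi{Y_0},\qquad c=\frac b{Y_0},\qquad\sigma=1-a,\qquad C=a-\alpha c.
\end{gather*}
Direct calculations give
\begin{equation}\label{eq-gamma}
\gamma=\psi-\alpha b=CY_0,\qquad\gamma_t=-(k-1)b,\qquad\gamma_{tt}=\frac{(k-1)^2sb}{2W(s-1)},
\end{equation}
and
\begin{equation}\label{eq-const}
c=\frac{s-1}{\alpha s^2+(s-1)^2},\qquad\sigma=\frac{\alpha s}{\alpha s^2+(s-1)^2},\qquad C=a^2+\alpha c^2.
\end{equation}
In particular, $0<a\le1$ and $c,C>0$. Moreover, $b\ge b_1$ for a constant $b_1>0$ independent of $\varepsilon$.

If $t=0$, then $\Phi_L=\psi$ is the maximum of $\Phi_L$, and $a=1$, so that $\psi+2b=\ell$.
Also, $\partial_tF\le0$ for every $k$-plane $P\supset L$, that is, $\Phi_P\le\psi-(k-1)b$.
This contradicts Lemma \ref{lem-line}. Hence, $0<t<1$. From $F=\partial_tF=0$, we get
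\begin{equation}\label{eq-values}
\Phi_L=\psi,\qquad\Phi_P=\psi-(k-1)b.
\end{equation}

{\it Step 2. The tensors at the maximum point.} Set $d=n-k$ and $P=L\oplus P'$, with $P'\perp L$ spanned by $e_2,\dots,e_k$. Write
$$w=q+h,\qquad q\in P',\quad h\in P^\perp,\qquad U=|q|^2,\quad y=|h|^2.$$
Thus, $Y=U+y$. Rotating $e_1$ towards $P'$ and towards $P^\perp$, we find
\begin{equation}\label{eq-A1}
A(e_1,\cdot)=\tfrac12p_1(q+Wh)\quad\text{on }L^\perp.
\end{equation}
Define a symmetric tensor $S$ on $L^\perp$ by
\begin{equation}\label{eq-S}
A=\tfrac k2w\otimes w-\big(b+\tfrac Y2\big)I+S\quad\text{on }L^\perp.
\end{equation}
Among the $(k-1)$-planes in $L^\perp$, $P'$ maximizes the trace of $S$. Hence, $S$ preserves $P'$ and $P^\perp$, and its eigenvalues
on $P^\perp$ do not exceed those on $P'$. By \eqref{eq-values}, $S'=S|_{P'}$ is trace-free, and so $S\le0$ on $P^\perp$.
From $\tr A=-\frac n2$, we obtain
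\begin{equation}\label{eq-Z}
Z:=-\tr_{P^\perp}S=\tfrac n2+\Phi_P-db-\tfrac d2Y\ge0.
\end{equation}
Define $\eta$ and $\xi$ by $S(q,q)=\eta U$ and $S(h,h)=-\xi y$, taking the value $0$ if the vector vanishes. Then,
\begin{equation}\label{eq-etaxi}
\xi\le Z,\qquad\eta\ge-Z,\qquad\eta^2\le|S'|^2.
\end{equation}
By \eqref{eq-H}, we have $H_{11}=\psi-Y+\frac12p_1^2$ and, on $L^\perp$,
\begin{equation}\label{eq-Hblocks}
H(e_1,\cdot)=\tfrac12p_1\big(3q+(W+2)h\big),\qquad H=\big(\tfrac k2+1\big)w\otimes w-\big(b+Y+\tfrac12p_1^2\big)I+S.
\end{equation}

{\it Step 3. The Laplacian.} We extend $L$ and $P$ near $x_0$ by taking
$$\Theta_1=\sigma\,e_1\wedge w,\qquad\Theta_m=(1+c)\,e_m\wedge h\ \ (2\le m\le k),\qquad\Theta_m=a\,q\wedge e_m\ \ (m>k).$$
We extend $t$ as an affine function of the normal coordinates, with gradient
$$\tau=2t\big[(1-t)q-(a+c)h\big].$$
Then, $F$ becomes a function with a local maximum at $x_0$. We apply \eqref{eq-split} with
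$$M=(1-t)\Pi_L+t\Pi_P,\qquad N=(1-t)(I-\Pi_L)+tk(I-\Pi_P).$$
Note that $Np=(1-t)q+Wh$ at $x_0$.

We begin with $\mathrm I=(1-t)\Delta\Phi_L+t\Delta\Phi_P$, computed for parallel planes. By Lemma \ref{lem-parallel}, \eqref{eq-A1} and \eqref{eq-S},
\begin{align*}
\Delta\Phi_L\ge{}&(n-1)\psi^2-\big((n-2)\psi+2b\big)Y+(k-1)Y^2+2\eta U-2\xi y+p_1^2(U+Wy),\\
\Delta\Phi_P\ge{}&d\big[\psi^2+(k-1)b^2+|S'|^2+kU\big(\eta-b+\tfrac k4Y\big)\big]+(k-d)Y\Phi_P\\
&+\tfrac{kn}2U-2k(b+\xi)y+p_1^2\,k(W-k+1)y.
\end{align*}
The omitted terms are, respectively,
$$p_1^2\big[\tfrac n2+\psi+\tfrac{n-1}4(U+W^2y+p_1^2)\big],\qquad
p_1^2\big[k\big(\tfrac n2+\Phi_P\big)+\tfrac d4\big(2(k+1)U+W^2y+kp_1^2\big)\big].$$
Both are nonnegative, the second by \eqref{eq-Z}.

Next, we compute $\mathrm{II}$. Decompose a vector as $z=z_1e_1+z'+z''$, with $z'\in P'$ and $z''\in P^\perp$. Then,
\begin{align*}
\sum_mz_mM'_m(z,z)={}&2(1-t)\sigma z_1^2\langle w,z\rangle+\langle\tau,z\rangle|z'|^2\\
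&+2t\big[\big(\sigma z_1^2+(1+c)|z'|^2\big)\langle h,z\rangle+a|z''|^2\langle q,z\rangle\big]\\
={}&2\langle\sigma w-tq,z\rangle M(z,z)+2ta\langle q,z\rangle|z|^2.
\end{align*}
The tensor $\nabla A$ is symmetric and trace-free, and at the maximum point $\langle M,\nabla_XA\rangle=-H(Np,X)$ for every $X$. Hence,
$$\sum_m\langle M_m',\nabla_mA\rangle=-2H(Np,\sigma w-tq).$$
This removes the derivatives of $A$. Including the terms with $N_m'$, we get
\begin{align*}
\mathrm{II}={}&-4H(Np,\sigma w-tq)+2H\big((k-1)h-q,\tau\big)-2\sigma\big[p_1H(e_1,Np)+N(p,p)H_{11}\big]\\
&-2tk\big[(1+a+c)H(q,h)+(1+c)y\tr_{P'}H+aU\tr_{P^\perp}H\big].
\end{align*}
Substituting \eqref{eq-Hblocks} and using $W\sigma+\alpha(a+c)=W-C$, we obtain
\begin{align*}
\mathrm{II}={}&-2\sigma(k-W)Y^2+y\big\{4(W-C)(b+\xi)-2\sigma W\psi+2k\alpha(1+c)b\big\}\\
&+U\big\{(1-t)\sigma(4b-4\eta-2\psi)+2tka\big[d(b+Y)+Z\big]\big\}\\
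&+p_1^2\big\{\big[tkad-2(1-t)\sigma\big]U+\big[k\alpha(1+c)+2\alpha(a+c)-\sigma W(W+1)\big]y\big\}.
\end{align*}

For $\mathrm{III}$, the second variations of $\Phi_L$ and $\Phi_P$ under $\Theta_1$ are, respectively,
$$\sigma^2\big[(k-1)Y^2-2\omega Y+2\eta U-2\xi y+p_1^2Y\big],\qquad\sigma^2y\big[kp_1^2-2\omega-2\xi\big].$$
The other rotations fix $L$. The second variation of $\Phi_P$ is $-2(1+c)^2y(\xi+S_{mm})$ for $2\le m\le k$, and $2a^2U(S_{mm}-\eta)$ for $m>k$.
There are no mixed terms with the variation of $t$, because $\tau\perp e_1$ and the first variation of $\Phi_P$ vanishes for $m\ge2$. Thus,
\begin{align*}
\mathrm{III}={}&\sigma^2(k-W)Y^2-2y\big\{\sigma^2(\omega+\xi)+\alpha(1+c)^2\xi\big\}-\gamma_{tt}|\tau|^2\\
&-2U\big\{(1-t)\sigma^2(\omega-\eta)+ta^2(Z+d\eta)\big\}+p_1^2\sigma^2\big[(1-t)U+Wy\big].
\end{align*}

We now add the three parts. The coefficient of $p_1^2$ is
$$\big[(1-t)a^2+tkad\big]U+\big[aW(W-\sigma)+k\alpha c+2\alpha(a+c)\big]y\ge0,$$
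so these terms can be dropped. The terms with $\xi$ add up to $-2C\xi y\ge-2CZy$. Therefore,
\begin{equation}\label{eq-sum}
0\ge\mathcal E+a^2(k-W)Y^2+\mathcal LY+\mathcal Hy+\mathcal UU+td|S'|^2,
\end{equation}
where
\begin{align*}
\mathcal E={}&(n-W)\psi^2+d\alpha b^2>0,\\
\mathcal L={}&-(1-t)\big((n-2)\psi+2b\big)+t(k-d)\Phi_P,\\
\mathcal H={}&-2CZ+\big[4(W-C)-2tk+2k\alpha(1+c)\big]b-2\sigma W\psi-2\sigma^2\omega-4t^2(a+c)^2\gamma_{tt},\\
\mathcal U={}&2(1-t)a^2\eta+tk\big[\tfrac n2+d\big(\eta-b+\tfrac k4Y\big)\big]+(1-t)\sigma(4b-2\psi-2\sigma\omega)\\
&+2tka\big[d(b+Y)+Z\big]-2ta^2(Z+d\eta)-4t^2(1-t)^2\gamma_{tt}.
\end{align*}

{\it Step 4. Completing the square.} By \eqref{eq-gamma} and \eqref{eq-const},
\begin{equation}\label{eq-tt}
4t^2(a+c)^2\gamma_{tt}=2\sigma^2(s-1)\omega=2\alpha\sigma\theta cb,\qquad4t^2(1-t)^2\gamma_{tt}\le\frac{2\alpha\sigma b}c.
\end{equation}
We claim
\begin{equation}\label{eq-square}
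\mathcal E+a^2(k-W)Y^2+(\mathcal L+\mathcal H)Y=\mathcal E\Big(1-\frac Y{Y_0}\Big)^2+\big[2C\varepsilon+2\alpha(a+c+\theta c^2)b\big]Y.
\end{equation}
Indeed, since $\frac n2=\frac{n-2}2(Y_0+2b)-\varepsilon$, we have
\begin{align*}
-2CZ&=-(n-2)\gamma-2C(\psi-b)+2C\varepsilon+CdY,\\
\mathcal L&=-n\gamma+2W\psi-2(1-t)b-2k\alpha b,\\
2\mathcal E/Y_0&=2n\gamma-2Wa\psi-2k\alpha cb.
\end{align*}
The coefficients of $Y^2$ in \eqref{eq-square} agree because $C=a^2+\alpha c^2$. Moreover,
$$\mathcal L+\mathcal H|_{Y=0}+2\mathcal E/Y_0=2C\varepsilon+2\omega(1-C-\sigma^2s).$$
By \eqref{eq-const}, $1-C=\sigma(2-1/s)$ and $\sigma s=1-(s-1)c$. So the last term equals
$2\omega\alpha c(1+sc)=2\alpha(a+c+\theta c^2)b$. This proves \eqref{eq-square}.

Since $y=Y-U$, it remains to estimate $(\mathcal U-\mathcal H)U$. We have
\begin{align*}
\mathcal U-\mathcal H={}&2(1-t)a^2(\eta+Z)+2\alpha c^2Z+td\big[(k-2a^2)\eta+\tfrac{k^2}4Y\big]\\
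&+tk\big[\tfrac n2-db+2a(db+dY+Z)\big]+4t^2\big[(a+c)^2-(1-t)^2\big]\gamma_{tt}\\
&+t\big[2kb-4\sigma b+2\sigma^2\omega+2k\sigma\psi-2(k+2)(k-1)(1+c)b\big].
\end{align*}
By \eqref{eq-etaxi}, the first two terms are nonnegative. The third, multiplied by $U$, is absorbed by $td|S'|^2$, because
$\eta^2+(k-2a^2)\eta U+\frac{k^2}4U^2\ge0$. In the remaining terms, we use \eqref{eq-tt} and
$$db+dY+Z\ge\tfrac n2+\Phi_P,\qquad\tfrac n2=(n-2)\Big(\frac1{2c}+1\Big)b-\varepsilon.$$
We also bound $2\alpha(a+c+\theta c^2)bY$ in \eqref{eq-square} from below by replacing $Y$ with $U$. Then, \eqref{eq-sum} becomes
\begin{equation}\label{eq-final}
0\ge\mathcal E\Big(1-\frac Y{Y_0}\Big)^2+2C\varepsilon Y+tU(\Xi b-3k\varepsilon),
\end{equation}
where
\begin{align*}
\Xi={}&\frac{k(n-2)}{2c}-\frac{2(k-1)\sigma}c+knr-k(k+2)+2(kd+1)a\\
&-2(k^2-1)c+2(k-1)\theta c(\sigma+c)+2\sigma^2(r+1).
\end{align*}

{\it Step 5. The sign of $\Xi$.} Recall that $a=rc\le1$ and $r=\sqrt{\theta W}-1\ge\sqrt k-1$.
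Since $n\ge\max\{5,k+1\}$, we have $k(n-2)\ge4(k-1)$. So the first two terms of $\Xi$ add up to at least $k(n-2)r/2$. With $\theta\ge k$, we get
$$\Xi\ge\frac{k(3n-2)}2r-k(k+2)+2(kd+1)a-2(k-1)c-2k(k-1)c(a-c)+2\sigma^2(r+1).$$
If $k\ge4$, then $r\ge1$, $c\le a$, and
$$c(a-c)\le\frac{r-1}{r^2}\le\min\Big\{\frac14,r-1\Big\}\le\frac1{16}+\frac34(r-1).$$
Using $n\ge k+1$, we obtain
$$\Xi\ge2k(r-1)+\frac{k(3k-11)}8\ge\frac12.$$
For $k=2,3$, we use $n\ge5$, $kd\ge6$, $c=a/r$, $c(a-c)\le a/4$ and $\sigma^2\ge1-2a$.
If $k=3$, then $r\ge0.73$ and $\Xi\ge2.6-1.4a$. If $k=2$, then $r\ge0.414$ and $\Xi\ge0.2+2a$.

In all cases, $\Xi\ge1/5$. For $\varepsilon<b_1/(15k)$, the last term in \eqref{eq-final} is nonnegative, while the sum of the other two is positive.
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Ric}]
The bound \eqref{eq-bound} for $k=1$ is contained in Theorem \ref{thm-sec}. By approximation, Lemma \ref{lem-one} and Proposition \ref{prop-main}
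hold for all bounded $k$-convex domains. With \eqref{eq-RicPhi}, they give the other bounds, with non-strict inequalities.
If equality held at some $(x_0,L)$, then $\Phi_L$ would attain a positive maximum there with $w=0$. This is excluded by Lemma \ref{lem-line}.
\end{proof}

Corollary \ref{cor-Ric} follows from \eqref{eq-bound} if $n\ge5$, and from the bound $(n-4)/2$ if $n=3,4$.

\section{Examples}\label{sec-Examples}

We first use thin domains to show that Theorem \ref{thm-sec} is optimal.

\begin{proof}[Proof of Theorem \ref{thm-opt-sec}]
Choose $\eta>0$ with $\sum_{i\le k}(\tau_i+2\eta)<0$, and set $Q(z)=\frac12\sum(\tau_i+2\eta)z_i^2$ for $z\in\mathbb R^{n-1}$.
Let
$$K=\{(z,x_n):\,|z|<1,\ |x_n|<\varphi(z)\}$$
be a smooth convex body of revolution, such that $\varphi=1$ for $|z|\le1/2$ and $\partial K$ has positive principal curvatures where $|z|>1/2$.
For small $\epsilon>0$ and $0<\delta\le\epsilon$, set $f=(1-\epsilon Q)\varphi$ and
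$$\Omega_\delta=\big\{(\sqrt{\epsilon\delta}\,z,\ \delta x_n):\,|z|<1,\ |x_n|<f(z)\big\}.$$
This is a smooth domain diffeomorphic to a ball. Its boundary is the closure of the union of two symmetric graphs.
The upper one has gradient $\sqrt{\delta/\epsilon}\,Df$ and Hessian $\epsilon^{-1}D^2f$.

We first check the curvatures. Since $\varphi$ is concave, there is $r_0>1/2$, independent of $\epsilon$, such that, for $|z|\le r_0$,
$$-\epsilon^{-1}D^2f\ge\varphi D^2Q+D\varphi\otimes DQ+DQ\otimes D\varphi\ge\diag(\tau_i+\eta).$$
For $r_0\le|z|<1$ and small $\epsilon$, the graph of $f$ has principal curvatures at least $c_0$, for a constant $c_0>0$ independent of $\epsilon$.
As $\delta\le\epsilon$, those of the corresponding part of $\partial\Omega_\delta$ are at least $c_0/\epsilon$.
Fix $\epsilon$ with $c_0/\epsilon>\tau_{n-1}$. On $|z|\le r_0$, the gradient of the graph tends to $0$ with $\delta$.
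Hence, $\kappa_i\ge\tau_i$ on all of $\partial\Omega_\delta$ for small $\delta$.

Let $v_\delta$ solve \eqref{eq-v} in $\Omega_\delta$. We claim that, for a constant $c_n>0$,
\begin{equation}\label{eq-thin}
\delta^{-1}v_\delta(\sqrt{\epsilon\delta}\,z,0)\to c_n\big(1-\epsilon Q(z)\big)\quad\text{uniformly in }|z|\le1/2,\text{ as }\delta\to0.
\end{equation}
In the slab $\{|x_n|<l\}$, the problem \eqref{eq-v} has an even solution $v(x_n)$, given by $v'^2=1-(v/v(0))^n$, with $v(0)=c_nl$.
Let $u_l$ be the corresponding solution of \eqref{eq-u}. Move the point $(\sqrt{\epsilon\delta}\,z,0)$ to the origin and dilate by $1/\delta$.
For any $R$ and any small $\beta>0$, the part of the new domain in $B_R$ lies between the slabs of half-widths $f(z)\pm\beta/2$, once $\delta$ is small.
Let $u$ be the solution in the new domain and $u_{B_R}$ that in $B_R$. Comparison with the supersolutions $u+u_{B_R}$ and $u_{f(z)-\beta}+u_{B_R}$ gives
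$$u_{f(z)+\beta}(0)-u_{B_R}(0)\le u(0)\le u_{f(z)-\beta}(0)+u_{B_R}(0).$$
Since $u_{B_R}(0)=(2/R)^{\frac{n-2}2}$, we obtain \eqref{eq-thin}.

Suppose $\lambda_1+\cdots+\lambda_k\le0$ in $\Omega_\delta$ for a sequence $\delta\to0$. By symmetry, $Dv_\delta$ is tangent to $P=\mathbb R^k\times\{0\}$
along $P$. Hence, $\tr_PA\le0$ reads $v_\delta\tr_PD^2v_\delta\le\frac k2|Dv_\delta|^2$. In other words, $\phi(v_\delta)$ is subharmonic on $P$,
where $\phi'(v)=-v^{-k/2}$. This property is preserved by rescaling $v_\delta$ and the variables, and by uniform limits. So $\phi(1-\epsilon Q)$ is
subharmonic on $P$ near $0$. But its Laplacian at $0$ is $\epsilon\sum_{i\le k}(\tau_i+2\eta)<0$, a contradiction.
\end{proof}

For Ricci curvatures, we use truncated quadrics in high dimensions.

\begin{proof}[Proof of Theorem \ref{thm-opt-Ric}]
Write $x=(x_1,x_2,z)$, with $z\in\mathbb R^{n-2}$, and set
$$\mu=\frac1{\sqrt k+1},\qquad\nu=(k-1)\mu=\sqrt k-1.$$
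Let $\chi$ be a smooth, convex, nondecreasing function of superlinear growth which vanishes on $[0,9]$. Define
$$\varrho=x_1^2-\nu x_2^2+\mu|z|^2+\chi(x_2^2),\qquad\Omega_n=\{\varrho<1\}.$$
The domain $\Omega_n$ is bounded. It is smooth and star-shaped, since $x\cdot D\varrho\ge2\varrho$.
It is $k$-convex, since $D^2\varrho\ge2\diag(1,-\nu,\mu,\dots,\mu)$ has nonnegative trace on every $k$-plane.
Let $v_n$ solve \eqref{eq-v} in $\Omega_n$, and set
$$V(x_2)=\Big[(1-\mu)\Big(1+\frac\nu{1+\nu}x_2^2\Big)\Big]^{1/2}.$$
We claim
\begin{equation}\label{eq-limit}
\limsup_{n\to\infty}v_n(0)\le V(0),\qquad\liminf_{n\to\infty}v_n(0,x_2,0)\ge V(x_2)\quad\text{for }|x_2|\le1.
\end{equation}

For the first inequality, take $R=(1-\mu)^{-1/2}$ and $\xi=(1-\mu R^2)^{1/2}$. The sphere $\Sigma=\{x_1=\xi,\ x_2=0,\ |z|=R\}$ lies in $\partial\Omega_n$.
For $n>4$, the function $\sqrt{n/(n-4)}\,\dist(\cdot,\mathbb R^{n-3})$ solves the equation in \eqref{eq-v}. By a M\"obius transformation, so does
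$$\bar v=\sqrt{\frac n{n-4}}\ \frac{d_-d_+}{2R}\quad\text{in }\mathbb R^n\setminus\Sigma,$$
where $d_-$ and $d_+$ are the least and the greatest distances to points of $\Sigma$. Hence, $v_n\le\bar v$. At the origin,
$d_-d_+=\xi^2+R^2=2$, and $1/R=V(0)$. This gives the first inequality.

For the second, set $r=|z|$ and regard $(x_1,x_2,r)$ as a point of the upper half-space model of $\mathbb H^3$.
The profile $\Omega'\subset\mathbb H^3$ of $\Omega_n$ is independent of $n$. Fix $|x_2|\le1$ and a small $r_0>0$, and let $o=(0,x_2,r_0)$.
Every point $(\xi_1,\xi_2,R)\in\mathbb H^3\setminus\Omega'$ satisfies
$$\xi_1^2+(\xi_2-x_2)^2+R^2\ge2RV(x_2).$$
Indeed, if $|\xi_2|\le3$, the left-hand side is at least $1+\frac\nu{1+\nu}x_2^2+(1-\mu)R^2$, and otherwise it is at least $4+R^2$.
By the hyperbolic distance formula, $\Omega'$ contains the hyperbolic ball with center $o$ and radius $\rho_0$, where $\cosh\rho_0=V(x_2)/r_0$.
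For small $\delta>0$, put
$$\phi=\rho_0-\big(\delta^2+\dist_{\mathbb H^3}(\cdot,o)^2\big)^{1/2},\qquad\underline v=r\sinh\phi.$$
The set $\{\phi\ge0\}$ is compact in $\Omega'$, and on it the hyperbolic norm of $d\phi$ is less than $1$. Viewing $\underline v$ as a function on $\mathbb R^n$, we have there
$$\underline v\Delta_E\underline v-\frac n2\big(|D\underline v|^2-1\big)=\frac n2\big(1-|d\phi|_{\mathbb H^3}^2\big)\cosh^2\phi+O(1),$$
where $O(1)$ is bounded independently of $n$. So, for large $n$, $\underline v^{-\frac{n-2}2}$ is a supersolution of \eqref{eq-u} in $\{\phi>0\}$, and $v_n\ge\underline v$.
Letting $n\to\infty$ and then $\delta\to0$, we get $\liminf v_n(o)\ge(V(x_2)^2-r_0^2)^{1/2}$.
Since $|Dv_n|\le1$, letting $r_0\to0$ completes the proof of \eqref{eq-limit}.

Let $m_n=\max\{0,\sup_{\Omega_n}\lambda_1\}$ and $m=\liminf m_n$. On the $x_2$-axis, $v_n$ is even and $Dv_n$ is parallel to the axis.
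Hence, for small $|x_2|$,
$$(\sqrt{v_n})''=\tfrac12v_n^{-3/2}A_{22}\le\tfrac12m_n\big(v_n(0)-|x_2|\big)^{-3/2}.$$
Integrating twice and using \eqref{eq-limit}, we obtain
$$\sqrt{V(x_2)}\le\sqrt{V(0)}+\tfrac14m\,x_2^2\big(V(0)-|x_2|\big)^{-3/2}.$$
Letting $x_2\to0$ yields
$$m\ge V(0)V''(0)=\frac{(1-\mu)\nu}{1+\nu}=\frac{\sqrt k-1}{\sqrt k+1}.$$
The largest Ricci curvature is $(n-2)\lambda_1-n/2$, so this is the required lower bound. The upper bound is Theorem \ref{thm-Ric}.
\end{proof}

\end{document}
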